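\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\nxt}{\operatorname{next}}

\title{Two Cycles Are Complete for Massively Parallel\\
Single-Linkage Clustering in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that labeling two cycles is complete for Single-Linkage Clustering (SLC) in the strictest version of the massively parallel (MPC) model. Suppose that an $o(\log n)$-round algorithm with local space $n^\alpha$ and total space $n^{1+o(1)}$ separates a \emph{random} pair of cycles with advantage $n^{-o(1)}$ over guessing. Then the connected components, the minimum spanning forest and the exact $k$-SLC of \emph{every} weighted graph can be computed in $o(\log n)$ rounds, with the same local space and \emph{linear} total space. Earlier completeness results enlarge the instance polynomially and preserve neither bound. It follows that the connectivity conjecture is both necessary and sufficient for hardness of $n^{o(1)}$-approximate SLC under $\ell_p$-distances in logarithmic dimension.

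With polynomially many machines, we prove that the connectivity conjecture and the one cycle vs.\ two cycles conjecture are equivalent for each $\alpha$ separately. Under these conjectures, the best approximation factor achievable in $o(\log n)$ rounds is $n^{1-\alpha\pm o(1)}$.
\end{abstract}

\section{Introduction}

\subsection{Single-linkage clustering}

The \emph{separation} of a partition of a point set is the least distance between two points in different parts. The $k$-SLC problem asks for a partition into $k\ge2$ nonempty parts whose separation has the largest possible value $\OPT$. A $c$-approximation has separation at least $\OPT/c$. The output is a cluster label for every point.

In a weighted graph, the separation is the least weight of an edge joining different parts. The minimum spanning forest (MSF) encodes optimal solutions for all $k$: one deletes its heaviest edges and takes connected components.

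Yaroslavtsev and Vadapalli~\cite{YV} gave $O(\log n)$-round parallel algorithms for $k$-SLC in fixed dimension. They also ruled out approximation factors up to at most $3$ in $o(\log n)$ rounds, under two conjectures. The first says that connectivity of sparse graphs needs logarithmically many rounds. The second says the same about telling one cycle from two, and has become the standard assumption for lower bounds in the model.

This paper asks whether cycles really are the hardest inputs. If the logarithmic barrier were broken on cycles, would it be broken for clustering in general, on the same machines?

\subsection{Massively parallel computation}

An MPC algorithm~\cite{KSV,GSZ,BKS} runs in rounds on machines that each hold $s$ words of $O(\log n)$ bits. In a round, a machine computes on its data and then exchanges at most $s$ words with the others. We call $s$ the \emph{local space}, and the combined capacity of the machines the \emph{total space}. Here $n$ is the number of vertices or points, $m$ is the number of edges, and $s$ is about $n^\alpha$ for a constant $\alpha\in(0,1)$.

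The model of~\cite{ANOY,YV} allows only near-linear total space. Lower bounds are often stated for polynomial total space. We treat both versions.

Algorithms are randomized, and their round and space bounds hold on every run. Unless stated otherwise they succeed with probability $2/3$. ``With high probability'' (w.h.p.) means with probability $1-n^{-C}$ for any prescribed constant $C$. Logarithms are binary and $n$ is sufficiently large. Input graphs are simple, and their weights fit in a word and are made distinct by breaking ties. Input vectors have dimension $d=O(\log n)$ and integer coordinates bounded by $\mathrm{poly}(n)$. Repeated vectors are merged in advance.

\subsection{Our results and previous work}

Connectivity takes $O(\log D+\log\log n)$ rounds in linear space on graphs of diameter $D$~\cite{ASSWZ,BDELM}, which is still logarithmic in the worst case. Spanning trees of approximately minimum \emph{total} weight can be found much faster in metric spaces~\cite{ANOY,ABJLMZ,OS}, but SLC depends on individual edges. In fixed dimension $d$, Gan, Wirth and Zhang~\cite{GWZ} approximate every edge in $O(1)$ rounds when $\alpha>\max\{\frac{d+1}{d+2},\frac45\}$. An unconditional superconstant lower bound for polynomial total space would separate $\mathsf{NC}^1$ from $\mathsf P$~\cite{RVW}.

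The closest earlier work is by Nanongkai and Scquizzato~\cite{NS}. They use logspace completeness to show that the cycle problem, connectivity and many other problems are equivalent when total space is polynomial. Their reductions can enlarge an instance polynomially, and they compensate by assuming that the local space exponent of the called algorithm can be lowered at will. So these reductions do not apply to near-linear total space. They also do not apply to an algorithm that works only for, say, $s=n^{0.9}$.

Our main result, Theorem~\ref{thm:main}, removes both restrictions for algorithms that output labels. It also starts from a much weaker task: labeling a random pair of cycles slightly better than chance. Theorem~\ref{thm:equiv} concludes that this task, $n^{o(1)}$-approximate SLC of vectors, connected components and exact MSF either all admit $o(\log n)$-round algorithms in near-linear space, or none does. Table~\ref{tbl} lists the results.

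\begin{table}[ht]
\centering\small
\caption{SLC in $o(\log n)$ rounds with local space $n^\alpha$. Hardness results are conditional.}
\label{tbl}
\begin{tabular}{p{0.27\textwidth}p{0.27\textwidth}p{0.36\textwidth}}
\toprule
& Previous work & This paper\\
\midrule
From labeling cycles to general graphs & polynomial total space, $\alpha$ not preserved~\cite{NS} & linear total space, same $\alpha$, advantage $n^{-o(1)}$ suffices (Thm.~\ref{thm:main})\\
\midrule
From one cycle vs.\ two to general graphs & polynomial total space, $\alpha$ not preserved~\cite{NS} & polynomial total space, same $\alpha$ (Thm.~\ref{thm:decision})\\
\midrule
$\ell_p$ hardness, near-linear space & factors at most $3$~\cite{YV} & every factor $n^{o(1)}$, and the assumption is necessary (Thm.~\ref{thm:equiv})\\
\midrule
$\ell_p$ hardness, polynomial space & factors at most $3$~\cite{YV} & $n^{1-\alpha-\epsilon}$ (Thm.~\ref{thm:tight}), while $\tilde O(n^{1-\alpha})$ is achievable (Thm.~\ref{thm:approx})\\
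\bottomrule
\end{tabular}
\end{table}

We do not prove or refute the conjectures. Also, our reduction from the \emph{yes/no} cycle problem needs polynomial total space.

\subsection{Our techniques}

The reduction never runs the given algorithm on an instance larger than the input. In $o(\log n)$ rounds, ordinary contractions shrink the vertex set by any prescribed factor $n^{o(1)}$. The space freed in this way pays for all later overhead.

We first use the cycle algorithm to find the roots of a forest. We join the Euler tours~\cite{TV} of the trees and take a double cover whose two cycles encode one bit of each root's name. Similar parity gadgets appear in communication lower bounds~\cite{VY}. A labeling is meaningful only up to a global sign, so weak answers cannot simply be averaged. We therefore pad the instance with many vertices whose side is known, and weight each answer by its correlation with them. Symmetry turns this weighted vote into a bias toward the truth at every vertex.

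Next, many short random walks can be laid out as one forest. A single call to the root finder thus shrinks a graph by a power of the available space slack. This combines the random-walk approach of Karger, Nisan and Parnas~\cite{KNP} with the growing budgets of~\cite{ASSWZ}. For weighted graphs we keep a few light edges per vertex, as in~\cite{LPPP}, and split them by weight quantiles, as in~\cite{ASSWZ}. The cost of a phase decreases geometrically as the slack grows, which keeps the sum at $o(\log n)$.

\section{Algorithms}

\subsection{From two cycles to exact clustering}

\begin{definition}[Overlap]
A \emph{two-cycle instance} is a union of two disjoint directed cycles of length $N/2$ on the vertex set $[N]$. It is given as a list of arcs sorted by tail. Let $\chi$ equal $1$ on one cycle and $-1$ on the other. An algorithm that outputs labels $\sigma\in\{-1,1\}^N$ has \emph{overlap}
\[
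\E\,\Big|\frac1N\sum_v\sigma(v)\chi(v)\Big|.
\]
The expectation is over a uniformly random instance and the coins of the algorithm.
\end{definition}

The orientation and the sorted input only make this task easier.

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1)$. Let $R(n)\ge1$ and $\kappa(n)\ge\log^3n$ be nondecreasing functions with
\[
\rho=\frac{R(n)+\log\kappa(n)}{\log n}\longrightarrow0.
\]
Suppose that for all large even $N$, an algorithm $\mathcal A$ has overlap at least $1/\kappa(N)$ and uses $R(N)$ rounds, local space $\kappa(N)N^\alpha$ and total space $\kappa(N)N$. Then on every weighted graph one can compute w.h.p., with local space $O(n^\alpha)$ and total space $O(n+m)$:
\begin{enumerate}
\item the connected components, in $O(\rho\log(1/\rho)\cdot\log n)$ rounds;
\item the MSF, and an exact $k$-SLC for any given $k$, in $O(\sqrt{\rho\log(1/\rho)}\cdot\log n)$ rounds.
\end{enumerate}
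Both bounds are $o(\log n)$. If $\mathcal A$ uses polynomial total space instead, the same conclusions hold with polynomial total space.
\end{theorem}

Write $R=R(n)$ and $\kappa=\kappa(n)$; these values are given to the machines. We run $\mathcal A$ on only one size $N$, and use it for forests with at most $M$ nodes, where
\[
N=2\Big\lfloor\frac{n}{2\kappa^{6/\alpha}}\Big\rfloor,
\qquad
M=\Big\lfloor\frac{N}{8\kappa^2}\Big\rfloor .
\]
Note that $M\ge n/\kappa^{O(1)}=n^{1-o(1)}$. The four lemmas below build on one another. Section~\ref{sec:impl} implements their elementary steps, checks the space bounds and completes the proof of the theorem.

\begin{lemma}[Finding roots]\label{lem:roots}
Consider a rooted forest on at most $M$ nodes, given by parent pointers. W.h.p.\ every node can learn its root in $O(R)$ rounds, using at most $\kappa^5$ parallel runs of $\mathcal A$.
\end{lemma}

\begin{proof}
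Name the nodes by integers in $[M]$ and order the children of every node. Create two symbols $v^-,v^+$ for each node $v$, and link them as follows.
\begin{itemize}
\item $\nxt(v^-)=w^-$ if $w$ is the first child of $v$, and $\nxt(v^-)=v^+$ if $v$ is a leaf.
\item For a non-root $v$, $\nxt(v^+)=w^-$ if $w$ is the next sibling of $v$. If there is none, $\nxt(v^+)=p^+$, where $p$ is the parent of $v$.
\end{itemize}
The symbols of a tree with root $r$ now form a path from $r^-$ to $r^+$. Concatenate these paths in the order of their roots. Close them up with a path of \emph{padding} symbols, to get a directed cycle $B$ of length exactly $N/2$.

Fix a bit position. For a symbol $x$ in the tree with root $r$, let $\beta(x)$ be that bit of the name of $r$. On the padding let $\beta=0$. Our goal is to find $\beta$. We already know $\beta(x)\oplus\beta(\nxt(x))$ for every $x$: it is zero inside a tree, and each endpoint of any other arc is a root symbol or a padding symbol. So we can construct the directed graph $C$ with vertices $(x,c)$, for $x\in B$ and $c\in\{0,1\}$, and arcs
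\[
(x,c)\longrightarrow\big(\nxt(x),\ c\oplus\beta(x)\oplus\beta(\nxt(x))\big).
\]
The function $\chi(x,c)=(-1)^{c\oplus\beta(x)}$ is constant along arcs. Hence $C$ consists of two cycles of length $N/2$, and $\chi$ tells them apart. It suffices to recover $\chi$, which is known on the set $P$ of vertices that lie over the padding.

Rename the vertices of $C$ by a uniformly random bijection $\pi$ onto $[N]$. The result $\pi(C)$ is a uniformly random instance. Run $\mathcal A$ on it, and let $\sigma(u)$ be the label given to $\pi(u)$. Put
\[
Z=\frac1N\sum_u\sigma(u)\chi(u),
\qquad
Z'=\frac1N\sum_{u\in P}\sigma(u)\chi(u).
\]
We can compute $Z'$. At most $4M$ vertices lie outside $P$, so $|Z-Z'|\le4M/N\le1/(2\kappa^2)$.

Let $W_u=\sigma(u)\chi(u)Z$. We claim that $\E W_u$ does not depend on $u$. Let $\phi$ be an automorphism of $C$. The bijection $\pi\circ\phi$ is uniform and gives the same input to $\mathcal A$ as $\pi$ does. So $\sigma\circ\phi$ has the same distribution as $\sigma$. Moreover $\chi\circ\phi=\pm\chi$, and this sign occurs twice in $W_u$. Replacing $\sigma$ by $\sigma\circ\phi$ therefore turns $W_u$ into $W_{\phi(u)}$. The claim follows because the automorphisms of $C$ act transitively on its vertices.

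The average of $W_u$ over $u$ is $Z^2$. Thus $\E W_u=\E Z^2\ge(\E|Z|)^2\ge1/\kappa^2$, and for \emph{every} vertex $u$,
\[
\chi(u)\,\E[\sigma(u)Z']\ \ge\ \E W_u-\frac1{2\kappa^2}\ \ge\ \frac1{2\kappa^2}.
\]
Since $|\sigma(u)Z'|\le1$, Hoeffding's inequality shows that the sum of $O(\kappa^4\log n)$ independent samples of $\sigma(u)Z'$ has sign $\chi(u)$ for all $u$ w.h.p. All samples and all bit positions are handled in parallel. The number of runs is $O(\kappa^4\log^2n)\le\kappa^5$.
\end{proof}

In the next three lemmas, $b\ge\log^3n$ is an integer and $\lambda=\log M/\log b$. We use the theorem of Barnes and Feige~\cite{BF}: in a connected simple graph with at least $t$ vertices, a simple random walk from any start visits $t$ distinct vertices in expected time $O(t^3)$.

\begin{lemma}[Components]\label{lem:cc}
The components of a graph with at most $M/b^7$ vertices can be found w.h.p.\ in $O(R\log\lambda)$ rounds.
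\end{lemma}

\begin{proof}
We work in phases. Before each phase, delete loops and repeated edges, and set isolated vertices aside as finished components. Let $n'\le M/b^7$ be the number of remaining vertices.

By~\cite{BF} and Markov's inequality, there is $T=O(b^3)$ such that a walk of $T$ steps visits either $b$ vertices or its whole component with probability at least $1/2$. Let $q=O(\log n)$ be large enough. For every $j\in[q]$, every $0\le t<T$ and every vertex $u$, choose an independent uniform neighbor $f_{j,t}(u)$ of $u$.

Build a forest with nodes $(j,h,t,u)$ for $0\le t\le h\le T$. Nodes with $t=h$ are roots. Every other node has parent $(j,h,t+1,f_{j,t}(u))$. The forest has at most $q(T+1)^2n'\le b^7n'\le M$ nodes, so Lemma~\ref{lem:roots} applies.

The root of $(j,h,0,v)$ reveals the position after $h$ steps of the walk that starts at $v$ and follows $f_{j,0},f_{j,1},\dots$. Let $S(v)$ be the set of these positions over all $j$ and $h$. It contains $v$. For fixed $v$, the $q$ walks are independent simple random walks. So w.h.p.\ every $S(v)$ either has at least $b$ elements or is the entire component of $v$.

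Order the vertices uniformly at random, and let each $v$ point to the first element of $S(v)$. This defines a forest whose roots are the vertices that point to themselves. Each of its trees lies in one component. Apply Lemma~\ref{lem:roots} again and merge each tree into a single vertex. This preserves the components.

A component with fewer than $b$ vertices becomes one isolated vertex. If there is a larger component, then $n'\ge b$, and a fixed set of $b$ vertices avoids the first $\lfloor n'/\sqrt b\rfloor$ positions of the order with probability at most
\[
\Big(1-\frac1{2\sqrt b}\Big)^b\le e^{-\sqrt b/2}=n^{-\omega(1)}.
\]
So w.h.p.\ all roots in the larger components occupy these positions. At most $n'/\sqrt b\le M/b^{7.5}$ vertices remain, and the next phase can use $\lfloor b^{15/14}\rfloor$ in place of $b$. After $O(\log\lambda)$ phases we have $b^7>M$, so no vertices remain.
\end{proof}

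For a weighted graph $H$ and an edge $e$, let $H_{<e}$ be the spanning subgraph formed by the edges lighter than $e$.

\begin{lemma}[Clusters below each edge]\label{lem:kruskal}
Let $H$ have $h\le M/(2b^8)$ edges. In $O(R\lambda\log\lambda)$ rounds, w.h.p.\ every edge $e$ can learn the smallest vertex and the size of the component of each of its endpoints in $H_{<e}$.
\end{lemma}

\begin{proof}
Sort the edges by weight. For an interval $I$ of this order with first edge $e$, define a multigraph $H_I$. Its edges are those of $I$. Its vertices are the components of $H_{<e}$ that contain an endpoint of one of these edges, each annotated with its smallest vertex and its size. We maintain $H_I$ for all intervals of a partition. Initially there is one interval, and the components are single vertices.

In one step, split each interval $I$ into at most $b$ subintervals of length at most $\lceil|I|/b\rceil$. For each subinterval $J$, make a copy of the vertices of $H_I$, together with the edges of $I$ that precede $J$. All the copies together have at most $2hb\le M/b^7$ vertices and at most $hb$ edges. Apply Lemma~\ref{lem:cc} once to their disjoint union.

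Let $e'$ be the first edge of $J$. The graph $H_{<e'}$ is obtained from $H_{<e}$ by adding exactly the edges in the copy made for $J$. So the components of this copy are components of $H_{<e'}$, and they cover all endpoints of edges of $J$. Taking minima of the names and sums of the sizes gives their annotations, and hence $H_J$.

After $\lceil\log_bh\rceil=O(\lambda)$ steps every interval is a single edge.
\end{proof}

\begin{lemma}[Minimum spanning forest]\label{lem:msf}
The MSF of a graph $G$ with at most $M/(2b^9)$ vertices can be found w.h.p.\ in $O(R\lambda\log\lambda)$ rounds.
\end{lemma}

\begin{proof}
Again we work in phases. Before each phase, delete loops and isolated vertices, and keep only the lightest edge between each pair of vertices. Let $H$ consist of the $b$ lightest edges at each vertex, or all its edges if it has fewer. Then $H$ has at most $M/(2b^8)$ edges, and it has the following property:
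\begin{center}
$(*)$\quad If $|X|\le b$, then the lightest edge of $G$ leaving $X$ belongs to $H$.
\end{center}
Indeed, let $u\in X$ be an endpoint of this edge. All lighter edges at $u$ stay inside $X$, so there are at most $b-1$ of them.

Call an edge $e$ of $H$ \emph{safe} if its endpoints lie in different components of $H_{<e}$, and one of these components has at most $b$ vertices. Lemma~\ref{lem:kruskal} identifies the safe edges.

\emph{Safe edges belong to the MSF.} Let $e$ be safe and let $X$ be the small component. By $(*)$, the lightest edge of $G$ leaving $X$ is in $H$. It cannot be lighter than $e$, because $X$ is a component of $H_{<e}$. So it is $e$ itself, and the cut property applies.

\emph{Safe edges form large trees.} Suppose that a component $X$ of the safe edges has at most $b$ vertices and is not a component of $G$. Let $e$ be the lightest edge leaving $X$, with endpoint $u\in X$. By $(*)$, $e$ is in $H$. The component of $u$ in $H_{<e}$ is contained in $X$. So $e$ is safe, a contradiction.

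Contract the safe edges using Lemma~\ref{lem:cc}. At most $M/(2b^{10})$ non-isolated vertices remain, and the next phase can use $\lfloor b^{10/9}\rfloor$ in place of $b$. Thus $\lambda$ drops by a constant factor in each phase, and it is at least $9$ as long as vertices remain. The costs $O(R\lambda\log\lambda)$ of the phases sum to a constant times the cost of the first.
\end{proof}

\subsection{Approximation in a constant number of rounds}

The following algorithm is unconditional. Theorem~\ref{thm:tight} gives a matching conditional lower bound.

\begin{theorem}\label{thm:approx}
For every $k$ and every $p\in[1,\infty]$, an $O(d^3n/s)$-approximate $k$-SLC under $\ell_p$ can be computed w.h.p.\ in $O(1)$ rounds, with local space $O(s)$ for $s=n^\alpha$ and total space $\tilde O(n)$.
\end{theorem}

\begin{proof}
Let $K=\lceil4d^2n/s\rceil$. We handle the scales $\delta=1,2,4,\dots$, up to the diameter of the input, in parallel. At scale $\delta$, take a grid of side $K\delta$ and shift it by $\delta z$, with $z$ uniform in $\{0,\dots,K-1\}^d$.

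Along each axis a cell consists of $K$ slabs of width $\delta$. Call a point \emph{exposed} if it lies in the first or last slab of its cell along some axis. The expected number of exposed points is at most $2dn/K\le s/(2d)$. Among $O(\log n)$ independent shifts, w.h.p.\ one has at most $s/d$ exposed points. Fix such a shift.

Send the coordinates of all cells that contain exposed points to one machine. It joins two of them whenever they touch, and computes the connected groups. Each group forms one part of a partition. Every other nonempty cell is a part by itself.

This partition has separation at least $\delta$. Indeed, an unexposed point is at distance at least $\delta$ from all other cells, and cells that do not touch are at distance at least $K\delta$. On the other hand, points in equal or touching cells are at distance less than $2dK\delta$. If $2dK\delta\le\OPT$, each part therefore lies inside one optimal cluster, so there are at least $k$ parts.

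Choose the largest $\delta$ that gives at least $k$ parts, and merge parts until exactly $k$ remain. If there is no such $\delta$, output any partition into $k$ parts. When $\OPT\ge2dK$, the chosen scale exceeds $\OPT/(4dK)$. Otherwise every partition has separation at least $1>\OPT/(2dK)$.
\end{proof}

\section{Hardness of $k$-SLC}

\subsection{Hardness with near-linear total space}

We use the two conjectures from~\cite{YV} in the following form. Each has a version for near-linear total space and a version for polynomial total space.

\begin{conj}[Connectivity]\label{conj:cc}
For every $\alpha<1$, no $o(\log n)$-round algorithm with local space $O(n^\alpha)$ finds the components of all graphs with $n$ vertices and $O(n)$ edges.
\end{conj}

\begin{conj}[One cycle vs.\ two cycles]\label{conj:cycle}
For every $\alpha<1$, no $o(\log n)$-round algorithm with local space $O(n^\alpha)$ distinguishes an undirected $n$-cycle from two disjoint cycles of length $n/2$.
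\end{conj}

Conjecture~\ref{conj:cc} is implied by its yes/no form, which in turn is implied by Conjecture~\ref{conj:cycle}. For fixed $\alpha$, call an algorithm \emph{fast} if it uses $o(\log n)$ rounds, local space $n^{\alpha+o(1)}$ and total space $n^{1+o(1)}$.

\begin{theorem}\label{thm:equiv}
For every $\alpha\in(0,1)$ and $p\in[1,\infty]$, the following are equivalent.
\begin{enumerate}
\item[(a)] A fast algorithm has overlap $n^{-o(1)}$ on two-cycle instances.
\item[(b)] A fast algorithm gives an $n^{o(1)}$-approximation for $2$-SLC under $\ell_p$ in dimension $\lceil3\log n\rceil$.
\item[(c)] A fast algorithm gives an approximation better than $2$ for Hamming $2$-SLC in dimension $2$.
\item[(d)] A fast algorithm finds the components of graphs with $O(n)$ edges.
\item[(e)] The components, the MSF and an exact $k$-SLC of every weighted graph can be found w.h.p.\ in $o(\log n)$ rounds, with local space $O(n^\alpha)$ and total space $O(n+m)$.
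\end{enumerate}
\end{theorem}

To create a large gap in the objective, we draw the cycles as random polygons and place many points along their sides.

\begin{lemma}\label{lem:embed}
Let $g$ be a positive integer, $n=gN$ and $Q=\lceil n^{3/d}\rceil$. In $O(1)$ rounds, a two-cycle instance on $N$ vertices can be turned into $n$ vectors in $\mathbb Z^d$ with the following property. With probability at least $1-1/n$, every approximation to $2$-SLC under $\ell_p$ with factor less than $g/(4dQ)$ identifies the two cycles.
\end{lemma}

\begin{proof}
Choose $x_u\in\{0,\dots,Q-1\}^d$ independently and uniformly for each vertex $u$. For each arc $u\to u'$ create the vectors
\[
(g-i)x_u+ix_{u'},\qquad0\le i<g.
\]
Consecutive vectors along a cycle are at distance at most $dQ$. So a partition that splits the vectors of one cycle has separation at most $dQ$.

Now take two vectors from different cycles. In the first, some $x_u$ has coefficient at least $g/2$, and this $x_u$ does not occur in the second. Fix all the other random choices. In each coordinate, at most one value of that coordinate of $x_u$ makes the two vectors differ by less than $g/4$. So their distance is less than $g/4$ with probability at most $Q^{-d}\le n^{-3}$. By a union bound, the partition into the two cycles has separation at least $g/4$ with probability at least $1-1/n$.
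\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
\textbf{(a) implies (e).} Bound the rounds by a nondecreasing $R(n)=o(\log n)$. Bound both space overheads and the inverse overlap by a nondecreasing $\kappa(n)=n^{o(1)}$ with $\kappa(n)\ge\log^3n$. Apply Theorem~\ref{thm:main}.

\textbf{Each of (b), (c), (d) implies (a).} In each case we label the two cycles exactly with constant probability, which gives constant overlap. For (d), ignore the orientation.

For (c), we use the reduction of~\cite{YV}. Create the vector $(u,u)$ for each vertex and $(u,u')$ for each arc. The vectors of one cycle are connected by steps of Hamming length $1$, while vectors of different cycles are at distance $2$.

For (b), let $c(n)=n^{o(1)}$ be a nondecreasing bound on the approximation factor. Apply Lemma~\ref{lem:embed} with $g=\lceil c(N^2)\log^2N\rceil$ and $d=\lceil3\log n\rceil$. Then $Q=2$, $n=N^{1+o(1)}\le N^2$ and $g/(8d)>c(n)$. The resulting algorithm is fast as a function of $N$.

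\textbf{(e) implies (b), (c), (d).} Statement (d) is immediate. For (c), we again follow~\cite{YV}. Sort by each coordinate, and link consecutive vectors that agree in it. If this graph is disconnected, one component against the rest has separation $2$. Otherwise every partition is optimal.

For (b), we use diagonal shifts~\cite{Chan}. For each $r=1,2,4,\dots,\mathrm{poly}(n)$ and each $j\in\{0,\dots,d\}$, take the grid of side $(d+1)r$ shifted by $(jr,\dots,jr)$. Connect the points of each cell by a star, weighted by $\ell_\infty$ distance. The union of the stars has $\tilde O(n)$ edges.

If $\|x-y\|_\infty\le r$, then each coordinate separates $x$ from $y$ for at most one value of $j$. So they share a cell in some grid of scale $r$. Any two points $x,y$ are therefore joined by a path whose edges have weight at most $2(d+1)\|x-y\|_\infty$.

Compute an exact $2$-SLC of this graph. Its edges between different clusters have weight at least $\OPT/d$, since the optimal $\ell_p$ clustering achieves that much. If $x$ and $y$ lie in different clusters, their path contains such an edge. Hence $\|x-y\|_p\ge\OPT/(2d(d+1))$, which is an $O(\log^2n)$-approximation.
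\end{proof}

\subsection{Hardness with polynomial total space}

\begin{theorem}\label{thm:decision}
With polynomial total space, Conjectures~\ref{conj:cc} and~\ref{conj:cycle} are equivalent for each $\alpha\in(0,1)$ separately. If they fail for $\alpha$, then the MSF and an exact $k$-SLC can be found in $o(\log n)$ rounds with local space $O(n^\alpha)$.
\end{theorem}

\begin{proof}
An algorithm for components solves the cycle problem. Conversely, suppose that we can tell one cycle from two, and consider a directed two-cycle instance. Fix an arc $w\to w'$. Arcs that share a vertex with it lie on its cycle.

For every other arc $u\to u'$, form an undirected graph by replacing the edges $\{u,u'\},\{w,w'\}$ with $\{u,w\},\{u',w'\}$. If the two arcs lie on the same cycle, this reverses a segment of that cycle, and we still have two cycles of equal length. Otherwise it joins the two cycles into one.

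Test all these graphs in parallel, each $O(\log n)$ times. This labels the instance exactly w.h.p., with polynomial total space. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:tight}
Fix $\alpha\in(0,1)$, $0<\epsilon<1-\alpha$ and $p\in[1,\infty]$. Assume Conjecture~\ref{conj:cc} for polynomial total space. Then no $o(\log n)$-round algorithm with local space $O(n^\alpha)$ and polynomial total space gives an $n^{1-\alpha-\epsilon}$-approximation for $2$-SLC under $\ell_p$. This holds already in dimension $d=\lceil12/\epsilon\rceil$.
\end{theorem}

\begin{proof}
Let $\alpha'=\alpha+\epsilon/2$. Given a two-cycle instance on $N$ vertices, apply Lemma~\ref{lem:embed} with $g=\lceil N^{(1-\alpha')/\alpha'}\rceil$. Then $n=\Theta(N^{1/\alpha'})$, $g=\Theta(n^{1-\alpha'})$ and $Q\le2n^{\epsilon/4}$. Hence
\[
\frac g{4dQ}=\Omega\big(n^{1-\alpha-3\epsilon/4}\big),
\]
which exceeds $n^{1-\alpha-\epsilon}$. The supposed algorithm thus labels the cycles with constant probability, in $o(\log N)$ rounds and with local space $O(N^{\alpha/\alpha'})$. By Theorem~\ref{thm:main}, Conjecture~\ref{conj:cc} fails for the exponent $\alpha/\alpha'<1$.
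\end{proof}

\section{Implementation details and performance analysis}\label{sec:impl}

\subsection{Elementary steps}

Sorting and prefix sums take $O(1)$ rounds, with local space $O(n^\alpha)$ and total space linear in the size of the data~\cite{GSZ}. So do grouping by a key, taking sums and minima within groups, and answering a batch of table lookups.

Every step of our reductions, other than the runs of the assumed algorithm, is a constant number of these operations. Euler tours are built by sorting nodes by parent. Random neighbors are looked up in sorted adjacency lists. Random orders are obtained by sorting independent $O(\log n)$-bit keys; the keys are distinct w.h.p., and conditioned on this the orders are uniform. After each contraction we update a table that maps original vertices to current ones.

It remains to create the initial slack. The next lemma is a Bor\r{u}vka-type step like the one in~\cite{BDELM}.

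\begin{lemma}\label{lem:shrink}
Let a weighted graph have $n'$ non-isolated vertices. In $O(1)$ rounds and linear total space, one can contract MSF edges so that at most $15n'/16$ non-isolated vertices remain, with probability $1-e^{-\Omega(n')}$.
\end{lemma}

\begin{proof}
Each non-isolated vertex points along its lightest edge, which belongs to the MSF. If at least $n'/2$ of them receive no pointer, merge each such vertex into its target. These merges form disjoint stars.

Otherwise, each vertex that receives a pointer selects one of its incoming pointers, so more than $n'/2$ pointers are selected. Give every vertex an independent fair bit. Contract the selected pointers that lead from a $0$ to a $1$. They form a matching of expected size at least $n'/8$. Each bit affects at most two selected pointers. By the bounded differences inequality, the matching has size at least $n'/16$ with probability $1-e^{-\Omega(n')}$.
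\end{proof}

\subsection{Space and round bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\gamma=o(1)$ with $\gamma\ge\rho$, and let $b=\lceil n^\gamma\rceil$. Then $b\ge\kappa\ge\log^3n$ and $\lambda\le1/\gamma$.

Apply Lemma~\ref{lem:shrink} until at most $M/(2b^9)$ non-isolated vertices remain. This threshold is $n^{1-o(1)}$, so every application succeeds w.h.p. The number of rounds is $O(\log\kappa+\log b)=O(\gamma\log n)$. Then apply Lemma~\ref{lem:cc} or Lemma~\ref{lem:msf}. Since $R\le\rho\log n$, the totals for components and for the MSF are, respectively,
\[
O\Big(\Big(\gamma+\rho\log\frac1\gamma\Big)\log n\Big)
\qquad\text{and}\qquad
O\Big(\Big(\gamma+\frac\rho\gamma\log\frac1\gamma\Big)\log n\Big).
\]
Take $\gamma=\rho$ in the first and $\gamma=\sqrt{\rho\log(1/\rho)}$ in the second.

For $k$-SLC, delete the heaviest MSF edges so that $k$ trees remain, and compute components. If the MSF already has more than $k$ trees, group its components arbitrarily into $k$ parts.

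Each machine of $\mathcal A$ needs space at most $\kappa N^\alpha\le n^\alpha$. At most $\kappa^5$ runs are active at a time, and together they use space at most $\kappa^6N\le n$. Preparing their inputs and combining their outputs takes space $O(\kappa^5N)$. The auxiliary forests and graphs have size $O(M)$, and contraction never increases the number of edges. The total space is therefore $O(n+m)$. If $\mathcal A$ uses polynomial total space, only this accounting changes.

Finally, there are $O(\log n)$ randomized steps, so by a union bound all of them succeed w.h.p.
\end{proof}

\section{Conclusions}

For a given local space exponent and near-linear total space, the logarithmic barriers for components, MSF and approximate SLC of vectors are the same barrier. It is unchanged if we pass from worst-case graphs to random cycles, from exact answers to slightly correlated ones, or from linear total space to $n^{1+o(1)}$.

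Besides the conjectures themselves, two questions remain. The first is whether hardness for one exponent $\alpha$ implies hardness for all of them. The second is whether Theorem~\ref{thm:decision} holds with near-linear total space. Such a proof would presumably have to use that the cycles are undirected. For directed cycles, the yes/no question only asks for the sign of the successor permutation, while labeling them is already complete by Theorem~\ref{thm:main}.

\end{document}
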